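\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\End}{\mathop{\rm End}\nolimits}
\newcommand{\ep}{\varepsilon}
\begin{document}
\title[Reductions of the Laplace sequence and integrability]{Finite reductions of the Laplace sequence as an integrability criterion for hyperbolic PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Habibullin, Faizulina and Khakimova conjectured that the equations $u_{xy}=F(u,u_x,u_y)$ of sine-Gordon type are characterized by a finite reduction of their Laplace sequence depending on a parameter. So far such reductions have been computed for individual equations. We treat an arbitrary equation with nonvanishing Laplace invariants. A counterexample shows that the parameter must be required to be essential. We prove that a reduction with an essential, algebraically entering parameter exists if and only if there is a nonconstant rational recursion operator. All such reductions have a common irreducible part, whose order is 1, 3 or 8. The orders 3 and 8 occur exactly when the equation has a true Lax pair, and the Lie algebra is then $\mathfrak{sl}_2$ or $\mathfrak{sl}_3$. An irreducible reduction of either order generates hierarchies of local symmetries in both characteristic directions. For the Tzitzeica equation the least possible order is 8.
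\end{abstract}

\maketitle

\eqnobysec

\section{Introduction}

The cascade method of Laplace \cite{Laplace} attaches a two-sided sequence of invariants to a linear hyperbolic equation. It enters the theory of nonlinear equations
\begin{equation}\label{eq}
u_{xy}=F(u,u_x,u_y)
\end{equation}
through the linearization
\begin{equation}\label{lin}
\fl\qquad Lv:=v_{xy}+av_x+bv_y+cv=0,\qquad a=-F_{u_x},\quad b=-F_{u_y},\quad c=-F_u .
\end{equation}
Termination of the sequence at both ends singles out the equations of Liouville type \cite{Anderson}, \cite{Zhiber}. This article deals with the opposite case.

We recall the formulas. Let $D_x$, $D_y$ be the total derivatives by virtue of (\ref{eq}). Put $v_{[0]}=v$, $a_{[0]}=a$, $b_{[0]}=b$, $h_{[0]}=D_xa+ab-c$ and $h_{[-1]}=D_yb+ab-c$. The Laplace sequence is the system
\begin{equation}\label{seq}
\fl\qquad\eqalign{
(D_y+a_{[i]})v_{[i]}=v_{[i+1]},\qquad &(D_x+b)v_{[i+1]}=h_{[i]}v_{[i]},\cr
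(D_x+b_{[-i]})v_{[-i]}=v_{[-i-1]},\qquad &(D_y+a)v_{[-i-1]}=h_{[-i-1]}v_{[-i]},}
\end{equation}
where $i\geq0$, $a_{[i+1]}=a_{[i]}-D_y\ln h_{[i]}$ and $b_{[-i-1]}=b_{[-i]}-D_x\ln h_{[-i-1]}$. The Laplace invariants satisfy $h_{[j+1]}+h_{[j-1]}=2h_{[j]}-D_xD_y\ln h_{[j]}$ for all integers $j$. {\it Throughout the article $F$ is analytic and no $h_{[j]}$ vanishes identically.} Local functions depend on finitely many of the dynamical variables $u$, $u_i=D_x^iu$, $\bar u_i=D_y^iu$.

A {\it reduction of order $n$} is a pair of constraints
\begin{equation}\label{red}
v_{[j+n]}=\sum_{i=j}^{j+n-1}\alpha_{[i]}v_{[i]},\qquad v_{[j-1]}=\sum_{i=j}^{j+n-1}\beta_{[i]}v_{[i]}
\end{equation}
compatible with (\ref{seq}). The coefficients are local functions which may contain a parameter $\lambda$. The choice of $j$ is immaterial by Lemma 1 below.

A reduction of order three was found for the sine-Gordon equation in \cite{HKP}. Habibullin, Faizulina and Khakimova \cite{HFK} obtained such reductions for $u_{xy}=\sqrt{u_x}\sqrt{u_y^2+1}$ and $u_{xy}=\sqrt{u_x^2+1}\sqrt{u_y^2+1}$, and extracted recursion operators and Lax pairs from them. They conjectured that a finite reduction characterizes the equations of sine-Gordon type. By this they meant equations solvable by inverse scattering, which have hierarchies of symmetries in both directions and no characteristic integrals. Faizulina and Khakimova \cite{FK} completed the verification for the sine-Gordon type equations in the list of Meshkov and Sokolov \cite{MS}, and semi-discrete examples are treated in \cite{Kuz}. In these works the equation is given in advance and the reduction has order three.

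If nothing is required of the parameter, then one half of the conjecture is elementary and the other is false.

{\bf Proposition 1.} If (\ref{eq}) has linearly independent local symmetries $f_1,\dots,f_{n+1}$, then its Laplace sequence has a reduction of order $n$ whose coefficients depend on $\lambda$.

{\bf Proof.} Substitute the row ${\bf f}=(f_1,\dots,f_{n-1},f_n+\lambda f_{n+1})$ for $v$. Only constants are annihilated by $D_x$ (see \S2.1), so the Wronskian of this row is not zero. Hence the rows ${\bf f}_{[1-n]},\dots,{\bf f}_{[0]}$ form a basis. Expanding ${\bf f}_{[1]}$ and ${\bf f}_{[-n]}$ in it gives (\ref{red}). The two resulting first order systems have a common fundamental matrix and are therefore compatible. If their coefficients were free of $\lambda$, they would have $n+1$ independent solutions. Proposition 1 is proved.

{\bf Example.} The equation $u_{xy}=u^4$ has no higher symmetries \cite{ZhSh}. Its Laplace invariants are nonzero, because on the solution $u^3=\frac{10}{9}(x+y)^{-2}$ they equal $\left(\frac{40}{9}-j(j+1)\right)(x+y)^{-2}$. Apply the above construction to the point symmetries
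\[
u_x,\qquad u_y,\qquad xu_x+u/3+\lambda(yu_y+u/3).
\]
Column operations remove $x$ and $y$ from all the determinants involved. The Wronskian is not zero, since it contains $u_{xxx}$ with the factor $\left((4+\lambda)u_xu_y-(1+\lambda)u^5\right)/3$. So this non-integrable equation has a reduction of order three depending on $\lambda$.

In both cases the constraints imply a longer relation that is free of $\lambda$. We exclude this as follows.

{\bf Definition 1.} A reduction is {\it spectral} if its coefficients are algebraic in $\lambda$ and it implies no nontrivial linear relation between the $v_{[i]}$ with coefficients independent of $\lambda$.

The article is organized as follows. In \S2 we show that a spectral reduction exists if and only if there is a nonconstant rational recursion operator (Theorem 1). In \S3 we show that all spectral reductions of a given equation have a common irreducible part. In \S4 we prove that its order $r$ is 1, 3 or 8, and that spectral reductions with $r>1$ exist exactly for the equations having a true Lax pair (Theorem 2). This proves the corrected conjecture, with integrability understood as the existence of such a pair. Conservation laws and symmetries are constructed in \S5 (Theorem 3). In \S6 we show that all three values of $r$ occur, and that order three is impossible for the Tzitzeica equation.

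Several tools are borrowed. The characteristic element of a Lax pair and the infinitesimal test for removing a parameter are due to Marvan \cite{Marvan93}, \cite{Marvan02}. For evolution equations, Sakovich \cite{Sak1}, \cite{Sak2} used the relations between the derivatives of this element to tell true Lax pairs from fake ones and to compute recursion operators. Definition 1 is in the spirit of his test. The $v_{[i]}$ were used as a basis of differentials in \cite{Anderson}, and linear systems were considered modulo finite-dimensional ones in \cite{Tsarev}. Formal diagonalization is a standard source of conservation laws and symmetries \cite{DS}. The link between symmetries and expansions in $\lambda$ of the solutions of a reduction is used in \cite{Kuz}.

\section{Reductions of the Laplace sequence and recursion operators}

\subsection{The Laplace sequence as a module}

Fix a point in the space of the dynamical variables at which $F$ is analytic. Let $K$ be the algebraic closure of the field of germs of meromorphic local functions at this point. Let $\KK$ be the algebraic closure of $K(\lambda)$, and let $\Lambda\subset\KK$ be that of $\CC(\lambda)$. Total and partial derivatives extend uniquely to these fields.

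A {\it module} over $K$, $K(\lambda)$ or $\KK$ is a vector space with two commuting additive operators $D_x$, $D_y$ obeying the Leibniz rule. It is {\it finite} if its dimension is finite. Morphisms are linear maps commuting with $D_x$ and $D_y$. We call a module a {\it chain} if it has a basis $e_i$, $i\in\mathbb{Z}$, such that
\begin{equation}\label{chain}
D_ye_i=\gamma_ie_{i+1}+\gamma'_ie_i,\qquad D_xe_i=\kappa_ie_{i-1}+\kappa'_ie_i,\qquad \gamma_i\kappa_i\neq0 .
\end{equation}
A nonzero element of a chain has a lowest and a highest index, and their difference is its {\it width}. The operator $D_x$ lowers the lowest index by one, and $D_y$ raises the highest index by one. In particular, no nonzero differential operator in $D_x$ alone, or in $D_y$ alone, annihilates a nonzero element.

Let $M$ be the $K$-module with the basis $v$, $D_x^iv$, $D_y^iv$ ($i\geq1$), mixed derivatives being eliminated by (\ref{lin}). By (\ref{seq}) it is a chain with the basis $v_{[i]}$. The linearization
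\[
d\phi=\phi_uv+\sum_{i\geq1}\left(\phi_{u_i}D_x^iv+\phi_{\bar u_i}D_y^iv\right)
\]
is a map $K\to M$ commuting with $D_x$ and $D_y$. If $D_x\phi$ is constant, then $D_xd\phi=0$ and so $d\phi=0$. The same holds for $D_y$. Thus for $\phi\in K$
\begin{equation}\label{const}
D_x\phi\in\CC\quad\mbox{or}\quad D_y\phi\in\CC\qquad\Longrightarrow\qquad\phi\in\CC .
\end{equation}
So there are no characteristic integrals in $K$, and the kernel of $D_x$ or $D_y$ in $\KK$ is $\Lambda$.

{\bf Lemma 1.} Let $N$ be a nonzero submodule of a chain. For some $n\geq0$ it has a chain basis $w_i$ with lowest index $i$ and highest index $i+n$, and any $n$ consecutive $e_i$ form a basis of the quotient. A chain basis of $N$ is unique up to factors and a shift of the index.

{\bf Proof.} Let $n$ be the least width in $N$. An element of $N$ of width $n$ is determined by its lowest index up to a factor. Apply to it $D_y+\phi$, with the scalar $\phi$ chosen to cancel the lowest term. The highest index grows by one, so by minimality the lowest index also grows by exactly one. In the same way a suitable $D_x+\phi$ lowers both indices by one. This gives elements $w_i$ satisfying (\ref{chain}). Modulo the $w_i$ every element reduces to a combination of $n$ given consecutive $e_i$, and no nonzero combination of this kind lies in $N$.

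In any chain basis of $N$, both extreme indices grow by one from each element to the next, by (\ref{chain}). Its elements thus have a common width. Their nonzero combinations are at least as wide, so this width is $n$. Lemma 1 is proved.

It follows that two nonzero submodules of a chain have a nonzero intersection. A morphism from a chain is either injective or has a finite image, and a nonzero morphism of chains is injective.

By Lemma 1, a reduction of order $n$ with coefficients in $\KK$ is the same thing as an $n$-dimensional quotient module $V$ of $\KK\otimes M$. It is spectral when the natural map $M\to V$ is injective. We call it {\it irreducible} if $V$ is simple, that is, if its first order system cannot be brought to a block triangular form.

In any chain the element $e_0$ satisfies an equation of the form $Lv=0$ with nonvanishing Laplace invariants. The arguments in the rest of \S2 and in \S3 use only this fact and (\ref{const}). They therefore apply to every chain over $K$ in place of $M$.

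{\bf Lemma 2.} Let $Y$ be a $K$-submodule of a $\KK$-module, and suppose that the sum $\sum_{j\geq0}\lambda^jY$ is not direct. Then there are a nonzero submodule $Y'\subset Y$ and morphisms $R_j:Y'\to Y$, not all of them multiplications by complex numbers, such that
\begin{equation}\label{rel}
\lambda^kw+\lambda^{k-1}R_{k-1}w+\dots+R_0w=0\qquad\mbox{for all }w\in Y'.
\end{equation}

{\bf Proof.} Take the least $k$ for which there is a nontrivial relation $\sum_{j\leq k}\lambda^jw_j=0$ with $w_j\in Y$. These relations form a $K$-module, and by minimality $w_k$ determines the other $w_j$. This gives (\ref{rel}). If all $R_j$ were numbers, a nonzero element of $\KK$ would annihilate $Y'$. Lemma 2 is proved.

\subsection{A criterion for the existence of a spectral reduction}

Let $Q$ be the skew field of fractions of $K[D_x]$, regarded as a set of pseudodifferential operators. Equation (\ref{lin}) reads $v_y=\mathcal{L}v$ with $\mathcal{L}=-a+(D_x+b)^{-1}h_{[0]}$. A {\it rational recursion operator in the direction of $x$} is an element $R\in Q$ such that
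\begin{equation}\label{rec}
D_y(R)=[\mathcal{L},R],
\end{equation}
where $D_y$ acts on the coefficients. These operators form a skew field $\RR\supset\CC$. The direction of $y$ is treated symmetrically.

{\bf Theorem 1.} The following conditions are equivalent:
\begin{enumerate}
\item the Laplace sequence has a spectral reduction;
\item there is a nonconstant rational recursion operator in the direction of $x$;
\item there is a nonconstant rational recursion operator in the direction of $y$.
\end{enumerate}
If they hold, then the recursion operators of the two directions form isomorphic fields of algebraic functions of one variable, and there is a spectral reduction rational in $\lambda$.

{\bf Proof.} {\it Step 1: a symmetric description of $\RR$.} Over $K[D_x]$ the module $M$ has no torsion, and by (\ref{chain}) it has rank one. Hence $M\subset Qv$, and $D_y$ extends to $Qv$ by $D_y(Sv)=(D_y(S)+S\mathcal{L})v$. Condition (\ref{rec}) says that the map $\hat R:Sv\mapsto SRv$ commutes with $D_y$.

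Let $N\subset M$ be a nonzero submodule. By the Ore property, any finite set of elements of $Qv$ is carried into $N$ by one nonzero operator from $K[D_x]$. So $\hat R$ maps some nonzero submodule of $M$ into $M$. Conversely, every morphism $N\to M$ extends $Q$-linearly to a unique $\hat R$.

By a {\it germ} with values in a module $V$ we mean a morphism $N\to V$ with $0\neq N\subset M$. Two such morphisms are identified if they agree on a nonzero submodule, so a germ is nonzero exactly when it is injective. We have identified $\RR$ with the germs with values in $M$. This description is symmetric in $x$ and $y$, and hence (ii) and (iii) are equivalent.

Since $\ord\mathcal{L}\leq0$, equations (\ref{rec}) and (\ref{const}) show that every nonzero $R\in\RR$ has a constant leading coefficient. Therefore, if $\RR\neq\CC$, it contains an operator $T$ of least positive order. Successive subtraction of leading terms expands every element of $\RR$ in a Laurent series in $T^{-1}$ over $\CC$. So $\RR$ is commutative.

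{\it Step 2: (i) implies (ii).} More generally, let a finite $\KK$-module contain a copy $Y$ of a nonzero submodule of $M$. The entries of the matrices of $D_x$, $D_y$ and the coordinates of a generator of $Y$ lie in a finite extension of $K(\lambda)$. So $K(\lambda)Y$ is finite over $K(\lambda)$, whereas $Y$ is infinite over $K$. Lemma 2 now gives a nonconstant element of $\RR$.

{\it Step 3: (ii) implies (i).} Fix $R=D_x^m+\cdots\in\RR$ with $m>0$, and let $\lambda$ act on $Qv$ as $\hat R$. Put $\ord(Sv)=\ord S$. Then
\begin{equation}\label{ord}
\ord(p(\lambda)w)=m\deg p+\ord w,\qquad \ord(D_xw)=1+\ord w
\end{equation}
for $p\in K[\lambda]$. Hence $Qv$ embeds in $\tilde Q=K(\lambda)\otimes_{K[\lambda]}Qv$, and $\ord$ extends to $\tilde Q$ with the same properties. For $0\neq N\subset M$ put $U_N=K(\lambda)N\subset\tilde Q$. This is a quotient of the chain $K(\lambda)\otimes N$. The kernel contains $\hat Rw-\lambda w$ for $w\in N\cap\hat R^{-1}N$, so $U_N$ is finite by Lemma 1. Thus $\KK\otimes U_M$ is a spectral reduction rational in $\lambda$.

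Choose $N_0$ for which $U_0:=U_{N_0}$ has the least dimension. Then $U_0=U_{N\cap N_0}\subset U_N$ for every $N$. Taking $N=N_0\cap\hat S^{-1}N_0$, we see that each $S\in\RR$ acts on $U_0$ as an endomorphism. The traces of its powers are annihilated by $D_x$, so its characteristic polynomial has coefficients in $\CC(\lambda)$. Hence $S$ is algebraic over $\CC(R)$ of degree at most $\dim U_0$, and $\RR$ is a finite extension of $\CC(R)$. Theorem 1 is proved.

\section{The irreducible part of a reduction}

\subsection{Composition factors and exponents}

A simple finite $\KK$-module is called {\it spectral} (for $M$) if it contains a copy of a nonzero submodule of $M$. It is called {\it parameter-free} if it contains a nonzero finite $K$-module.

A {\it change of the parameter} is an automorphism $\sigma$ of $\KK$ over $K$ with $\sigma(\Lambda)=\Lambda$. It commutes with $D_x$ and $D_y$, acts on finite modules through the entries of their matrices, and preserves both properties just defined. Every $\mu\in\Lambda\setminus\CC$ is carried to $\lambda$ by some $\sigma$, because $\KK$ is also an algebraic closure of $K(\mu)$. Modules related by a $\sigma$ that fixes $\lambda$ are called {\it conjugate}.

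{\bf Lemma 3.} Let $V$ be a simple finite $\KK$-module and $U\subset V$ a nonzero finite $K(\lambda)$-submodule. Then $\KK\otimes U$ is a direct sum of conjugates of $V$, one of which is $V$.

{\bf Proof.} Let $Z$ be the kernel of the surjection $\KK\otimes U\to V$. The intersection of the Galois conjugates of $Z$ is spanned by elements of $U$, and $Z\cap U=0$. So this intersection is zero, and $\KK\otimes U$ embeds in a finite direct sum of conjugates of $V$. Lemma 3 is proved.

{\bf Lemma 4.} Every composition factor of a reduction is spectral or parameter-free. A spectral reduction has a spectral composition factor.

{\bf Proof.} Let $\pi:M\to V$ be the natural map. Then $V$ is a quotient of $\KK\otimes U$, where $U=K(\lambda)\pi(M)$ is finite. Consider a composition factor $U'/U''$ of $U$. Put $Y_k=\sum_{j=0}^k\lambda^j\pi(M)$ and $Y_{-1}=0$. Clearing denominators, we find a least $k$ with $U'\cap Y_k\not\subset U''$. The image of $U'\cap Y_k$ in $U'/U''$ is a nonzero subquotient of $Y_k/Y_{k-1}$, hence of $M$. By Lemma 1 it is finite or isomorphic to a submodule of $M$. Now $U'/U''$ embeds in a simple quotient of $\KK\otimes(U'/U'')$, and by Lemma 3 it embeds in every composition factor of this module. This gives the first assertion.

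For the second, take the smallest term $V_j$ of a composition series of $V$ with $\pi^{-1}(V_j)\neq0$. Then $\pi^{-1}(V_j)$ embeds in $V_j/V_{j-1}$. Lemma 4 is proved.

We next recall some facts on formal diagonalization. Fix an integer $m>0$ and an embedding of $\KK$ in the field of Puiseux series in $\lambda^{-1}$ over $K$. Any finite set of elements lies in $\hat K=K((z))$, where $\lambda=z^{-ms}$ for a suitable $s\geq1$. A finite module $V$ with a chosen basis thus gives a space $\hat V$ over $\hat K$. Suppose that in some basis of $\hat V$ the operator $D_x$ has the matrix
\[
z^{-s}(A_0+zA_1+\cdots),
\]
and that the eigenvalues of $A_0$ are complex numbers. We call them the {\it exponents} of $V$.

The basis spans a $K[[z]]$-lattice $\Pi$ stable under $z^sD_x$, and $A_0$ is the induced linear operator on $\Pi/z\Pi$. Its characteristic polynomial does not depend on $\Pi$. Indeed, it is enough to compare stable lattices with $z\Pi\subset\Pi'\subset\Pi$, and for both of them the polynomial is the product of those on $\Pi/\Pi'$ and $\Pi'/z\Pi$. The usual operations on lattices now give the following rules.
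\begin{itemize}
\item The exponents of a space are those of a $D_x$-stable subspace together with those of the quotient.
\item Exponents change sign under duality and add under tensor products.
\item All exponents of a parameter-free module are zero, since it is a quotient of some $\KK\otimes W$ with $W$ finite over $K$.
\end{itemize}

Bring $A_0$ to a block diagonal form with one eigenvalue in each block, different blocks having different eigenvalues. As $\ad A_0$ is invertible on the off-diagonal blocks, a gauge transformation $1+O(z)$ removes these blocks from $A_1,A_2,\dots$ successively. This gives a $D_x$-stable decomposition
\begin{equation}\label{dec}
\hat V=\bigoplus_\ep V_\ep ,
\end{equation}
where $V_\ep$ has the single exponent $\ep$. By the first rule, linear maps commuting with $D_x$ respect (\ref{dec}). So does $D_y$, because its off-diagonal blocks are such maps.

{\bf Proposition 2.} Any two spectral simple modules differ by a change of the parameter. Take $m$ as in Step 3 of the proof of Theorem 1. After a suitable change of the parameter, a spectral simple module has exponents, at least one of them is nonzero, and each nonzero exponent is an $m$th root of unity of multiplicity one.

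{\bf Proof.} Let $V$ be a spectral simple module. By Step 2 above $\RR\neq\CC$, so $R$ and $U_0$ are defined. The fields $\RR$ and $\Lambda$ act on the germs with values in $V$, and the actions commute. By (\ref{rel}) some nonzero germ is annihilated by a nonzero element of $\RR[\lambda]$. Taking the norm and clearing denominators, we may assume that this element lies in $\CC[R,\lambda]$. Splitting it over $\Lambda$ into factors linear in $R$, we obtain a nonzero germ $\pi$ with $\pi\hat R=\mu\pi$ and $\mu\in\Lambda$. Here $\mu\notin\CC$, since otherwise $R-\mu$ would be invertible in $\RR$. After a change of the parameter we therefore have an injective morphism $\pi:N\to V$ and a nonzero submodule $N_1\subset N\cap\hat R^{-1}N$ such that
\begin{equation}\label{eig}
\pi(\hat Rw)=\lambda\pi(w)\qquad\mbox{for }w\in N_1 .
\end{equation}

Suppose that $\sum_j\lambda^j\pi(w_j)=0$ with $w_j\in N$, and put $q=\sum_j\hat R^jw_j$. Choose a nonzero $S\in K[D_x]$ such that $S\hat R^iw_j\in N_1$ for all $0\leq i\leq j$. By (\ref{eig}) we have $\pi(Sq)=S\sum_j\lambda^j\pi(w_j)=0$, so $q=0$. Consequently $\pi(w)\mapsto w$ extends to a surjective morphism $K(\lambda)\pi(N)\to U_N$. Since $U_0\subset U_N$, Lemma 3 shows that every composition factor of $\KK\otimes U_0$ is conjugate to $V$. This proves the first assertion. It remains to examine the exponents of $\KK\otimes U_0$.

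Let $w$ belong to a chain basis of $N_0$. By Lemma 1 its $x$-derivatives span $U_0$. We have $\hat Rw=R'w$, where $R'$ is conjugate to $R$ in $Q$. Write $R'=S_0^{-1}S_1$ with monic differential operators $S_0$, $S_1$ of orders $l$ and $l+m$. Then $(S_1-\lambda S_0)w=0$, and
\[
z^{s(l+m)}(S_1-\lambda S_0)=(z^sD_x)^{l+m}-(z^sD_x)^l+\sum_{i<l+m}O(z)\,(z^sD_x)^i .
\]
So $\hat U_0$ is a quotient of a space whose exponents are the roots of $t^{l+m}-t^l$.

Suppose that all exponents of $\hat U_0$ vanish. Then $z^sD_x$ is nilpotent modulo $z$ on a lattice, so $\lambda^{-i}D_x^{mi}w$ tends to zero $z$-adically as $i\to\infty$. The degrees in $\lambda$ of its coordinates in a fixed basis of $U_0$ tend to $-\infty$, and hence so does its order. But by (\ref{ord}) this order does not depend on $i$. Thus some composition factor has a nonzero exponent. Proposition 2 is proved.

We call this simple module the {\it core} of the equation and denote its dimension by $r$. By Lemma 4 it is a composition factor of every spectral reduction, up to a change of the parameter. Hence {\it a spectral reduction has order at least $r$, with equality exactly when it is irreducible}. Neither the core nor its dual is parameter-free, because of the nonzero exponent.

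\subsection{The adjoint equation}

For a chain $N$, let $N^\dagger$ consist of the linear functionals that vanish on all but finitely many elements of a chain basis. It carries the dual action $(D\phi)(w)=D(\phi(w))-\phi(Dw)$, where $D=D_x,D_y$. By Lemma 1 it does not depend on the basis. It is a chain, and $N^{\dagger\dagger}=N$.

For the basis $v^*_i$ dual to $v_{[i]}$, formulas (\ref{seq}) give $(D_x-b)v_0^*=-h_{[0]}v_1^*$ and $(D_y-a_{[1]})v_1^*=-v_0^*$. Hence $C=v_0^*$ solves the equation adjoint to (\ref{lin}),
\begin{equation}\label{adj}
(D_y-a)(D_x-b)C=h_{[0]}C .
\end{equation}
The elements $v_0^*$, $D_x^iv_0^*$, $D_y^iv_0^*$ form a basis of $M^\dagger$. So every solution of (\ref{adj}) in a module $Y$ defines a morphism $M^\dagger\to Y$.

{\bf Lemma 5.} If a simple module $V$ is spectral for $M$, then $V^*$ is spectral for $M^\dagger$.

{\bf Proof.} First let $Z'$ be a nonzero submodule of any chain $Z$. The form of the basis in Lemma 1 shows that each $\phi\in Z'^\dagger$ has a unique extension $\phi^+$ to $Z$ vanishing on $e_i$ for $i\ll0$, and a unique extension $\phi^-$ vanishing on $e_i$ for $i\gg0$. The map $\phi\mapsto\phi^+-\phi^-$ is a morphism $Z'^\dagger\to(Z/Z')^*$. It is surjective. Indeed, a functional $\psi$ vanishing on $Z'$ can be cut at any index and written as $\psi^+-\psi^-$, and the common restriction of $\psi^\pm$ to $Z'$ belongs to $Z'^\dagger$.

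Now we may assume (\ref{eig}). Take $Z=\KK\otimes N$, and let $Z'$ be the image of the nonzero, hence injective, morphism $\hat R-\lambda:\KK\otimes N_1\to Z$. Then $V$ is a quotient of $Z/Z'$. So $V^*$ is a submodule of $(Z/Z')^*$, which is a finite quotient of $\KK\otimes N_1^\dagger$. As $V^*$ is not parameter-free, Lemma 4 shows that it contains a nonzero submodule of $N_1^\dagger$. Restriction of functionals embeds $M^\dagger$ in $N_1^\dagger$, and these two submodules have a nonzero intersection. Lemma 5 is proved.

\section{Construction of the Lax pair}

\subsection{The characteristic element}

{\bf Lemma 6.} Let $Y$ be a module, and let $\alpha,\beta\in M\otimes_KY$ satisfy $D_y\alpha=D_x\beta$. There are unique $\Theta\in M\otimes Y$ and $P,C\in Y$ such that
\begin{equation}\label{nf}
\alpha=D_x\Theta+v_{[0]}P,\qquad\beta=D_y\Theta+v_{[1]}C .
\end{equation}
They satisfy $P=(D_x-b)C$ and $(D_y-a)P=h_{[0]}C$, so $C$ solves (\ref{adj}).

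{\bf Proof.} The operators $D_x$, $D_y$ move the extreme indices in $M\otimes Y$ just as in $M$. By subtracting a pair $(D_x\Theta,D_y\Theta)$ we remove the negative indices from $\alpha$. Then $D_x\beta=D_y\alpha$ forces all indices of $\beta$ to be at least 1. Next we remove the indices greater than 1 from $\beta$, using a $\Theta$ with positive indices. This creates no negative indices in $\alpha$, and the equation now leaves only the index 0 in $\alpha$. The coefficients of $v_{[1]}$ and $v_{[0]}$ in the equation give the two relations.

If $\alpha=\beta=0$ in (\ref{nf}), a nonzero $\Theta$ would have lowest index 1 and highest index 0. This gives uniqueness. Lemma 6 is proved.

Let $\g$ be a simple complex Lie algebra with Killing form $\langle\cdot,\cdot\rangle$. A {\it Lax pair} is a system $\Psi_x=A\Psi$, $\Psi_y=B\Psi$ with $A,B\in\GG=\KK\otimes\g$ and
\begin{equation}\label{zc}
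D_yA-D_xB+[A,B]=0 .
\end{equation}
The operators $\nabla_x=D_x-\ad A$ and $\nabla_y=D_y-\ad B$ make $\GG$ a module, the {\it adjoint module} of the pair. Linearizing (\ref{zc}) gives $\nabla_ydA=\nabla_xdB$. So by Lemma 6
\begin{equation}\label{ce}
dA=\nabla_x\Theta+v_{[0]}P,\qquad dB=\nabla_y\Theta+v_{[1]}C .
\end{equation}
Here $C$ is the {\it characteristic element}. For the operator $\delta=d-\ad\Theta$ formulas (\ref{ce}) become
\begin{equation}\label{comm}
\delta\nabla_x=\nabla_x\delta-v_{[0]}\ad P,\qquad\delta\nabla_y=\nabla_y\delta-v_{[1]}\ad C .
\end{equation}

{\bf Definition 2.} A Lax pair is {\it true} if
\begin{itemize}
\item[(T1)] the adjoint module is simple;
\item[(T2)] $C\neq0$;
\item[(T3)] there is no $Z\in\GG$ with $\partial_\lambda A=\nabla_xZ$ and $\partial_\lambda B=\nabla_yZ$.
\end{itemize}
Condition (T1) excludes pairs that can be gauged into a proper subalgebra. Condition (T3) is the non-removability of the parameter \cite{Marvan02}. Condition (T2) ensures that the pair involves the equation. For example, if $A=A(u,u_x,\lambda)$ and $B=B(u,u_y,\lambda)$, then $C=B_{u_y}-A_{u_x}$, and for an arbitrary function $u(x,y)$ the left-hand side of (\ref{zc}) equals $(F-u_{xy})C$.

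\subsection{Lax pairs and the order of the core}

{\bf Theorem 2.} Equation (\ref{eq}) has a true Lax pair if and only if its Laplace sequence has a spectral reduction and $r>1$. In this case the core is the adjoint module of any true Lax pair, and either
\[
r=3,\quad\g=\mathfrak{sl}_2\qquad\mbox{or}\qquad r=8,\quad\g=\mathfrak{sl}_3 .
\]
In particular, an irreducible spectral reduction has order 1, 3 or 8.

{\bf Proof.} {\it Step 1: from a Lax pair to a reduction.} For a true pair, $C$ defines a nonzero morphism $M^\dagger\to\GG$. Suppose that it is not injective. Then $\GG$ contains a simple finite $K$-module $W$. The eigenvalues of an endomorphism of $W$ are constants, so all endomorphisms of $W$ are complex scalars. By Lemma 2 we have $K(\lambda)W=K(\lambda)\otimes W$, and by Lemma 3 the module $\GG$ is a direct summand of $\KK\otimes W$.

The operator $\partial_\lambda\otimes1$ on $\KK\otimes W$ commutes with $D_x$ and $D_y$. Restricting it to $\GG$ and projecting back, we get an operator $\partial_\lambda-T$, with $T\in\KK\otimes\End\g$, that commutes with $\nabla_x$ and $\nabla_y$. This means that
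\[
\ad\partial_\lambda A=D_xT-[\ad A,T],\qquad\ad\partial_\lambda B=D_yT-[\ad B,T].
\]
A $\g$-equivariant projection $\End\g\to\ad\g$ carries $T$ to an element $\ad Z$ that violates (T3).

So $\GG$ is spectral for $M^\dagger$. The Killing form identifies $\GG$ with $\GG^*$, and by Lemma 5 the module $\GG$ is spectral for $M$. By Steps 2 and 3 of the proof of Theorem 1 there is a spectral reduction. Its core is $\GG$, and $r=\dim\g$.

{\it Step 2: the Lie algebra.} Choose the parameter as in Proposition 2. The bracket is a morphism $\GG\otimes\GG\to\GG$, so $[\GG_\ep,\GG_{\ep'}]\subset\GG_{\ep+\ep'}$ in (\ref{dec}). Multiplication by $\ep$ on each $\GG_\ep$ is therefore a derivation of the Lie algebra. Hence there is a semisimple $H\in\hat K\otimes\g$ with
\begin{equation}\label{H}
[H,X]=\ep X\qquad\mbox{for }X\in\GG_\ep .
\end{equation}
Over the algebraic closure of $\hat K$ take a Cartan subalgebra containing $H$. By Proposition 2 not all roots vanish on $H$. Each nonzero value has modulus one and is taken by only one root.

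In fact no root vanishes on $H$. Otherwise, the root system being irreducible, there would be non-orthogonal roots with $\alpha(H)=0\neq\beta(H)$. The reflection of $\beta$ in $\alpha$ would then be a second root with the value $\beta(H)$.

If $\alpha,\beta$ are adjacent simple roots, then $\alpha+\beta$ is a root, so $\alpha(H)/\beta(H)$ is a primitive cube root of unity. A multiple bond with $\alpha$ short would give the root $2\alpha+\beta$, whose value has modulus $\sqrt3$. If $\beta$ had two neighbours $\alpha$ and $\gamma$, then $\alpha(H)\neq\gamma(H)$, and the root $\alpha+\beta+\gamma$ would vanish on $H$. So the Dynkin diagram is $A_1$ or $A_2$.

{\it Step 3: from a reduction to a Lax pair.} Let $V$ be the core, normalized as in Proposition 2, with $\dim V>1$. We use the Kolchin--Kovacic reduction theorem and the Galois correspondence in the following form (see \cite[chapters 1, 2 and appendix D]{vdPS}). For a finite module $V$ over the algebraically closed field $\KK$, there are a connected algebraic group $G$ over the constants $\Lambda$ and a basis of $V$ with two properties. The matrices of $D_x$, $D_y$ lie in $\KK\otimes{\rm Lie}\,G$, and the submodules of $V$ and of $V\otimes V^*$ are exactly the $\KK$-spans of the $G$-invariant subspaces.

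As $V$ is simple, ${\rm Lie}\,G$ is a sum of simple ideals and possibly the scalars. The projections of the two matrices to the simple ideals give Lax pairs satisfying (T1). Their adjoint modules lie in $V\otimes V^*$ and, by Burnside's theorem, generate it as an associative algebra. Now $V$ has a nonzero exponent of multiplicity one and $\dim V>1$, so $V\otimes V^*$ has a nonzero exponent. Hence one of these adjoint modules, say $\GG$, has an exponent $\ep\neq0$. We verify (T2) and (T3) for it.

Choose a basis adapted to (\ref{dec}). The trace of the matrix of $\nabla_x$ on $\GG_\ep$ is
\[
\rho=n\ep z^{-s}+\cdots,\qquad n=\dim\GG_\ep .
\]
If (T3) fails, then $\partial_\lambda-\ad Z$ commutes with $\nabla_x$. Taking the trace of the corresponding diagonal block of this relation gives $\partial_\lambda\rho=D_x\theta$ with $\theta\in\hat K$. The leading coefficient of $\partial_\lambda\rho$ is a nonzero number, which contradicts (\ref{const}).

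Suppose that $C=0$, so that $P=0$ too. The substitution $v\mapsto u_x$ is a morphism $\iota:M\to K$ with $\iota d=D_x$. Applying it to (\ref{ce}) gives $D_xA=\nabla_x\iota\Theta$ and $D_xB=\nabla_y\iota\Theta$. On the other hand $\nabla_xA=D_xA$, and $\nabla_yA=D_xB$ by (\ref{zc}). So $\nabla_x$ and $\nabla_y$ annihilate $A-\iota\Theta$, which must vanish by (T1). Thus $\nabla_x=\iota\delta$.

Let $\theta\in M((z))$ be the trace of the diagonal block of the matrix of $\delta$ on $\GG_\ep$. Then $\rho=\iota\theta$, and $d\rho=D_x\theta$ by (\ref{comm}). The coefficient $\theta_{-s}$ of $z^{-s}$ satisfies $D_x\theta_{-s}=d(n\ep)=0$. Hence $\theta_{-s}=0$, and $n\ep=\iota\theta_{-s}=0$, a contradiction. Theorem 2 is proved.

{\bf Corollary of Theorem 2.} If (\ref{eq}) has a true Lax pair, then it has nonconstant rational recursion operators in both directions. Moreover, the Laplace sequence of the adjoint equation (\ref{adj}) has an irreducible spectral reduction of order 3 or 8.

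Indeed, this reduction is the morphism $M^\dagger\to\GG$ of Step 1.

\section{Derivation of the symmetries and conservation laws}

A local conservation law is a relation $D_y\rho=D_x\tau$ with $\rho,\tau\in K$. Its {\it characteristic} is the function $C$ that Lemma 6 assigns to the pair $(d\rho,d\tau)$. It depends linearly on the law and vanishes for the trivial laws.

{\bf Theorem 3.} Let the Laplace sequence have a spectral reduction, and let $r>1$.
\begin{enumerate}
\item If the reduction is irreducible, then (\ref{eq}) has local symmetries $f(u,u_1,\dots,u_j)$ of order exactly $j$ for infinitely many $j$. Such a $j$ occurs among any two consecutive positive integers if $r=3$, and among any six if $r=8$. The same holds in the direction of $y$.
\item Whether or not it is irreducible, (\ref{eq}) has local conservation laws whose characteristics have arbitrarily high order in either direction.
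\end{enumerate}

{\bf Proof.} The hypotheses are symmetric in $x$ and $y$, so we consider the direction of $x$. Identify the core with the adjoint module $\GG$ of a true Lax pair, and take $H$ as in (\ref{H}). Both $\nabla_x$ and $\nabla_y$ respect (\ref{dec}), so $\nabla_xH=\nabla_yH=0$. The space $\GG_0$ is a Cartan subalgebra. For each of the two or six nonzero exponents choose a vector $X_\ep$ spanning $\GG_\ep$. Then
\[
\nabla_xX_\ep=p_\ep X_\ep,\qquad\nabla_yX_\ep=q_\ep X_\ep,\qquad p_\ep=\ep z^{-s}+\cdots .
\]
All sums over $\ep$ below are taken over the nonzero exponents. By (T1) the derivatives of a nonzero element of $\GG$ span $\GG$, so all its components in (\ref{dec}) are nonzero. In particular, the coefficient $P_\ep$ of $X_\ep$ in $P$ is nonzero.

We compute $\eta=\delta H\in M((z))\otimes\g$. Applying $\delta$ to (\ref{H}) gives $[\eta,X_\ep]+(\ad H-\ep)\delta X_\ep=0$. The $\GG_\ep$-component of this relation shows that the $\GG_0$-component of $\eta$ commutes with $X_\ep$. This holds for every $\ep\neq0$, so that component is zero. By (\ref{comm}) we have $\nabla_x\eta=v[P,H]$. Solving this equation in $M((z))\otimes\g$, we find
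\begin{equation}\label{eta}
\eta=-\sum_\ep\ep X_\ep\sum_{j\geq0}\left(-p_\ep^{-1}D_x\right)^j\left(p_\ep^{-1}P_\ep v\right).
\end{equation}

(i) Let $\Phi\in\GG$ be the image of $v$. It satisfies $L\Phi=0$, where $L$ is now formed with $\nabla_x$ and $\nabla_y$. We claim that
\begin{equation}\label{dphi}
\delta\Phi=v\,\phi_0\qquad\mbox{for some }\phi_0\in\GG .
\end{equation}
The kernel of $\nabla_x$ in $\GG$ is a finite-dimensional space over $\Lambda$, stable under $\nabla_y$. An eigenvector in it would span a submodule of dimension one, so this kernel is zero. The same is true for $\nabla_y$. Now apply $\delta$ to $L\Phi=0$. The differentials $da$, $db$, $dc$ involve only $v_{[-1]}$, $v_{[0]}$, $v_{[1]}$, and by (\ref{comm}) so does $L\,\delta\Phi$. Write $\delta\Phi=\sum v_{[i]}\phi_i$. If its highest index is $n\geq1$, then by (\ref{seq}) the coefficient of $v_{[n+1]}$ in $L\,\delta\Phi$ is $\nabla_x\phi_n\neq0$. If its lowest index is $-n\leq-1$, then the coefficient of $v_{[-n-1]}$ is $\nabla_y\phi_{-n}\neq0$. Both cases are impossible, and (\ref{dphi}) follows.

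The series $f=\langle H,\Phi\rangle\in K((z))$ satisfies $Lf=0$, so all its coefficients are local symmetries. Moreover,
\[
df=\langle\eta,\Phi\rangle+\langle H,\phi_0\rangle v .
\]
By (\ref{eta}) the coefficients of $f$ do not depend on any $\bar u_i$. Let $z^\nu$ be the lowest power occurring in the nonzero series $P_\ep\langle X_\ep,\Phi\rangle$. Let $t_\ep$ be their coefficients at $z^\nu$, which are not all zero. For $j\geq1$ formula (\ref{eta}) gives
\begin{equation}\label{lead}
\frac{\partial f}{\partial u_j}=(-1)^{j+1}z^{\nu+s(j+1)}\Bigl(\sum_\ep t_\ep\ep^{-j}+O(z)\Bigr).
\end{equation}
So the coefficient of $z^{\nu+s(j+1)}$ in $f$ has order at most $j$, and exactly $j$ if the sum in (\ref{lead}) is not zero. By the Vandermonde determinant this sum cannot vanish for as many consecutive values of $j$ as there are nonzero exponents. This proves (i).

(ii) Put $\rho=\sum\ep p_\ep$ and $\tau=\sum\ep q_\ep$, so that $D_y\rho=D_x\tau$. Let $\theta_\ep$ be the coefficient of $X_\ep$ in $\delta X_\ep$, and put $\theta=\sum\ep\theta_\ep$. Apply (\ref{comm}) to $X_\ep$, take the coefficient of $X_\ep$, and sum with the weights $\ep$. The result is
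\[
d\rho=D_x\theta-v_{[0]}\langle H,P\rangle,\qquad d\tau=D_y\theta-v_{[1]}\langle H,C\rangle .
\]
Thus the coefficients of $(\rho,\tau)$ are conservation laws, and their characteristics are the coefficients of $-\langle H,C\rangle$. In $d\langle H,C\rangle=\langle\eta,C\rangle+\langle H,\delta C\rangle$ the last term involves only finitely many derivatives of $v$. Hence (\ref{lead}), with $C$ in place of $\Phi$, holds for all large $j$, and the orders are unbounded. Theorem 3 is proved.

\section{Reductions for the sinh-Gordon and Tzitzeica equations}

The value $r=1$ occurs for the linear equation $u_{xy}=u$, with the reduction $v_x=\lambda v$, $v_y=\lambda^{-1}v$. For the other two values consider
\begin{equation}\label{tz}
u_{xy}=e^u-e^{-nu},\qquad n=1,2 .
\end{equation}
On the solution $u=0$ all Laplace invariants equal $n+1$, so none of them vanishes identically. Let $E_{ij}$ be the matrix units. For $n=1$ put
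\[
\fl\qquad {\sf h}=\case12(E_{11}-E_{22}),\quad {\sf e}_1=E_{12},\quad {\sf e}_0=E_{21},\quad {\sf f}_1=\case12E_{21},\quad {\sf f}_0=\case12E_{12},
\]
and for $n=2$ put
\[
\fl\qquad {\sf h}=E_{11}-E_{33},\quad {\sf e}_1=E_{12}+E_{23},\quad {\sf e}_0=E_{31},\quad {\sf f}_1=E_{21}+E_{32},\quad {\sf f}_0=E_{13}.
\]
In both cases ${\sf e}_1,{\sf f}_1,{\sf e}_0,{\sf f}_0$ generate $\mathfrak{sl}_{n+1}$. They are eigenvectors of $\ad{\sf h}$ with the eigenvalues $1,-1,-n,n$, and $[{\sf e}_1,{\sf f}_1]=-[{\sf e}_0,{\sf f}_0]={\sf h}$, $[{\sf e}_1,{\sf f}_0]=[{\sf e}_0,{\sf f}_1]=0$. The classical Lax pairs (see \cite{Mikhailov}) are
\[
A=-u_x{\sf h}+{\sf e}_1+\lambda{\sf e}_0,\qquad B=e^u{\sf f}_1+\lambda^{-1}e^{-nu}{\sf f}_0 .
\]
The adjoint system for $n=2$ was used in \cite{Fox} to generate conservation laws. The point of the next statement is that no smaller spectral reduction exists.

{\bf Proposition 3.} The system
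\[
X_x=[A,X],\qquad X_y=[B,X],\qquad v={\rm tr}({\sf h}X),\qquad X\in\mathfrak{sl}_{n+1},
\]
defines an irreducible spectral reduction for (\ref{tz}). Thus $r=3$ for the sinh-Gordon equation and $r=8$ for the Tzitzeica equation. The latter has no spectral reduction of order less than 8.

{\bf Proof.} The commutation relations give
\[
\fl\qquad\nabla_x{\sf h}={\sf e}_1-n\lambda{\sf e}_0,\quad\nabla_y{\sf h}=-e^u{\sf f}_1+n\lambda^{-1}e^{-nu}{\sf f}_0,\quad\nabla_x\nabla_y{\sf h}=(e^u+ne^{-nu}){\sf h}.
\]
So $v\mapsto{\sf h}$ is a nonzero morphism $M\to\GG$. Also (\ref{ce}) holds with $\Theta=-v{\sf h}$, $P=\nabla_x{\sf h}$ and $C={\sf h}$.

Let $U\subset\GG$ be a submodule. The operator $\delta$ induces a linear map $U\to M\otimes(\GG/U)$, that is, an element $\zeta\in M\otimes{\rm Hom}_{\KK}(U,\GG/U)$. By (\ref{comm}) we have $\nabla_x\zeta=v_{[0]}\ad P$ and $\nabla_y\zeta=v_{[1]}\ad C$ modulo $U$. The uniqueness in Lemma 6 gives $[C,U]\subset U$. Differentiating, we see that $U$ is also stable under $\ad\nabla_x{\sf h}$ and $\ad\nabla_y{\sf h}$. The elements ${\sf h}$, $\nabla_x{\sf h}$, $\nabla_y{\sf h}$ generate the Lie algebra $\GG$, so $U$ is an ideal. Hence the module $\GG$ is simple.

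Conjugation by a diagonal matrix of powers of $\lambda^{1/(n+1)}$ turns $A$ into $\lambda^{1/(n+1)}({\sf e}_1+{\sf e}_0)-u_x{\sf h}$. The cyclic matrix ${\sf e}_1+{\sf e}_0$ has distinct eigenvalues, so $\GG$ has nonzero exponents for $m=n+1$ and is not parameter-free. Hence $M\to\GG$ is injective. The lower bound on the order follows from Lemma 4 and Proposition 2. Proposition 3 is proved.

\section*{Conclusions}

For equations (\ref{eq}) with a nonterminating Laplace sequence, a spectral reduction is equivalent to a nonconstant rational recursion operator. A spectral reduction with $r>1$ is equivalent to a true Lax pair. This justifies the classification criterion proposed in \cite{HFK}, provided that the parameter is essential in the sense of Definition 1. A search for irreducible spectral reductions can be confined to the orders 1, 3 and 8. Order 8 cannot be omitted, so the third order form found in \cite{HKP}, \cite{HFK}, \cite{FK} does not cover all soliton equations.

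Two questions are not settled here. We have not shown that hierarchies of symmetries alone imply a spectral reduction: they give the reductions of Proposition 1, which are not spectral. Nor have we shown that the core is always itself a reduction of (\ref{seq}), which is the hypothesis of Theorem 3(i). For $r>1$ this holds whenever (\ref{lin}) is self-adjoint, by the Corollary of Theorem 2. Transcendental dependence on the parameter has not been considered.

\end{document}
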